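# How trap shape sets the approach of the Berezinskii-Kosterlitz-Thouless transition to Bose-Einstein condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the critical atom number for the Berezinskii-Kosterlitz-Thouless (BKT) transition of a two-dimensional Bose gas in any power-law trap, $V\propto r^s$, through first order in the coupling $\tilde g$. It tends to the ideal-gas Bose-Einstein condensation (BEC) value for every finite $s$. The relative shift is of order $\tilde g\ln\tilde g$ for $s<2$, $\tilde g\ln^2\tilde g$ for $s=2$, and $\tilde g^{2/s}$ for $s>2$. In the last case its amplitude is non-perturbative and changes sign once, near $s=10$. For the harmonic trap an exact scaling identity gives the shift in closed form, with or without thermally excited axial levels. This replaces the interpolation formula used so far to interpret experiments.

---

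Whether a two-dimensional (2d) Bose gas can order through quantum statistics alone depends on how it is confined. A uniform gas cannot, and it becomes superfluid only through the interaction-driven BKT transition [1]. At weak coupling, classical-field simulations [2] place this transition at

$$
D_c=\ln\frac{\xi}{\tilde g},\qquad \tilde\mu_c=\frac{\tilde g}{\pi}\,\ell,\qquad \ell\equiv\ln\frac{\xi_\mu}{\tilde g}, \tag{1}
$$

with $\xi=380(3)$ and $\xi_\mu=13.2(4)$. Here $\hbar=k_{\rm B}=1$, $D=n\lambda^2$ is the phase-space density, $\lambda^2=2\pi/(mT)$, $\tilde\mu=\mu/T$, and $\tilde g/m$ is the 2d coupling constant at thermal energies.

A trap changes this picture. For $V\propto r^s$, the region $V<uT$ has area $\mathcal A u^\alpha$, with $\alpha=2/s$. For every finite $s$ the ideal gas then condenses [4], at

$$
N_c^0=\frac{\mathcal A}{\lambda^2}\,\Gamma(1+\alpha)\,\zeta(1+\alpha). \tag{2}
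$$

Fletcher *et al.* [5] showed that in a harmonic trap the measured BKT critical number $N_c$ approaches $N_c^0$ as $\tilde g\to0$. The leading shift, of order $\tilde g\ln^2\tilde g$, had been found in Ref. [6]. Their data agree with the refinement of Holzmann, Chevallier and Krauth [7],

$$
\frac{N_c}{N_c^0}\approx1+\frac{3\tilde g}{\pi^3}\ln^2\frac{\tilde g}{16}+\frac{3\tilde g}{8\pi^2}\left(15+\ln\frac{\tilde g}{16}\right), \tag{3}
$$

which integrates an empirical interpolation of the classical-field equation of state [3]. Excited axial levels have been included in mean-field models [7,8], and recent renormalization-group work [9] treats the uniform gas at stronger coupling. We know of no corresponding result for $s\ne2$, although optical boxes are described by power laws with exponents of order ten [10]. In 3d, the mean-field shift depends on $s$ even in sign [11]. Zobay, Metikas and Kleinert [12] found that critical fluctuations add a fractional power of the 3d scattering length, and their work is the closest precedent for ours.

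In this Letter, we obtain $N_c$ for every $s$ through order $\tilde g$, including the non-logarithmic terms. We find that the harmonic trap is a marginal case, separating shifts set by the thermal cloud from shifts set by critical fluctuations. We also correct Eq. (3), and show how the superfluid atom number approaches Einstein's saturation law. The derivation is a weak-coupling expansion with remainders controlled by diagrammatic power counting, not a mathematical theorem about the many-body Hamiltonian. Its only numerical input is the published data of Refs. [2,3].

We take the thermodynamic limit, $\mathcal A/\lambda^2\to\infty$, before $\tilde g\to0$. The local-density approximation is then exact [7], and

$$
N_c=\frac{\mathcal A}{\lambda^2}\int_0^\infty D(\tilde\mu_c-u)\,d(u^\alpha). \tag{4}
$$

In a finite trap, the core $u\lesssim\tilde g$ must span many healing lengths, which requires $N\gg\tilde g^{-1-\alpha}$.

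Near the transition the gas is described by two universal functions of $X=(\tilde\mu-\tilde\mu_c)/\tilde g$ [3]:

$$
D=\ell+\pi[X+\theta(X)],\qquad \lambda^4\langle|\psi|^4\rangle=2D^2-q(X). \tag{5}
$$

Both are smooth at $X=0$, where $\pi\theta(0)=\Theta\equiv\ln(\xi/\xi_\mu)$ and $q(0)=4\pi^2C_*$, with $C_*=1.30(2)$ [2]. For $X\to-\infty$, perturbation theory gives $q\to0$ and [3,7]

$$
\theta+\pi^{-1}\ln(\xi_\mu\theta)=|X|+O(X^{-2}). \tag{6}
$$

At $X=-x=-u/\tilde g$, the density in Eq. (5) exceeds its ideal-gas value $-\ln u$ by

$$
F(x)=\ln(\xi_\mu x)+\pi[\theta(-x)-x]. \tag{7}
$$

For small $x$, $F=\ln(\xi x)+O(x)$. For large $x$, Eq. (6) gives $F=\tau+O(x^{-2}\ln^2x)$, where $\tau(x)=\ln(\xi_\mu x)/(\pi x)$.

Far from the trap centre, first-order perturbation theory adds to the ideal-gas profile $b(u)=-\ln(1-e^{-u})$ the term

$$
\Phi(u)=\frac{\tilde g}{\pi}\,\frac{\ell-b(u)}{e^u-1}. \tag{8}
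$$

For small $u$ this reduces to $\tau(u/\tilde g)$, so the two descriptions overlap. As derived in the Supplemental Material, they combine into

$$
D(\tilde\mu_c-u)=b(u)+\Phi(u)+F(u/\tilde g)-\tau(u/\tilde g)+O\!\left(\frac{\tilde g^2\Lambda^p}{u+\tilde g}\right) \tag{9}
$$

for $u\le1$, while $D=b+\Phi+O(\tilde g^2\Lambda^pe^{-u})$ for $u\geq1$. Here $\Lambda=1+|\ln\tilde g|+|\ln u|$, and $p$ denotes a fixed power that may change between equations.

We now insert this profile into Eq. (4). The remainders integrate to $O(\tilde g^{1+\min(\alpha,1)}\ell^p)$. For $\alpha<2$ we may keep the term $F-\tau$ also at $u>1$, where it contributes only $O(\tilde g^2\ell^2)$. To obtain convergent integrals, we subtract $\tau$ from $\Phi$ when $\alpha<1$, and from $F$ when $1<\alpha<2$. The critical region then contributes $A(\alpha)\tilde g^\alpha$, with

$$
A(\alpha)=\begin{cases}\int_0^\infty F(x)\,d(x^\alpha), & 0<\alpha<1,\\[3pt] \int_0^\infty [F(x)-\tau(x)]\,d(x^\alpha), & 1<\alpha<2.\end{cases} \tag{10}
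$$

For $\alpha\ge2$ its contribution is $O(\tilde g^2\ell^3)$, and we set $A=0$.

For $\alpha>1$, expanding Eq. (8) in powers of $e^{-u}$ gives

$$
\int_0^\infty\Phi\,d(u^\alpha)=\frac{\tilde g}{\pi}\,\Gamma(1+\alpha)\,[\zeta(\alpha)\ell-\zeta(\alpha,1)],
$$

where $\zeta(\alpha,1)=\sum_{n>k\ge1}n^{-\alpha}k^{-1}$. Subtracting the singular small-$u$ term $\tau$ continues this Mellin transform analytically to $0<\alpha<1$. We therefore obtain our main result: for every $\alpha\neq1$,

$$
\boxed{\;\frac{N_c}{N_c^0}=1+\frac{A(\alpha)\,\tilde g^{\alpha}}{\Gamma(1+\alpha)\zeta(1+\alpha)}+\frac{\tilde g}{\pi}\,\frac{\zeta(\alpha)\,\ell-\zeta(\alpha,1)}{\zeta(1+\alpha)}+O\!\left(\tilde g^{1+\min(\alpha,1)}\ell^p\right).\;} \tag{11}
$$

The continued double zeta function can be evaluated from

$$
\zeta(\alpha,1)=\gamma\zeta(\alpha)-\zeta'(\alpha)+\sum_{n\ge1}(H_{n-1}-\ln n-\gamma)\,n^{-\alpha},
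$$

where $H_n$ are the harmonic numbers and $\gamma$ is Euler's constant. Only the area law enters Eq. (11), so it also covers $V\propto|x|^{s_1}+|y|^{s_2}$, with $\alpha=1/s_1+1/s_2$.

In shallow traps, $s<2$, the third term of Eq. (11) gives the leading shift. It is positive, and it depends on the critical region only through $\xi_\mu$. For a linear trap, Euler's identity $\zeta(2,1)=\zeta(3)$ reduces it to $(\tilde g/\pi)[\zeta(2)\ell/\zeta(3)-1]$.

In steep traps, $s>2$, the shift is dominated by $A\tilde g^{2/s}$, which involves the whole critical equation of state. Repulsion removes the divergence of the central density but adds atoms further out, and these two effects compete. The data of Ref. [3] show that $F$ has a single zero, at $x_0\approx0.003$, and is negative below it. Hence

$$
\frac{d}{d\alpha}\,\frac{A(\alpha)}{\alpha x_0^\alpha}=\int_0^\infty F(x)\ln\frac{x}{x_0}\left(\frac{x}{x_0}\right)^{\alpha}\frac{dx}{x}>0 .
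$$

The limiting forms of $F$ give $A\to-\infty$ as $\alpha\to0$, and $A\to+\infty$ as $\alpha\to1^-$. So $A$ changes sign exactly once. Integrating the published table (Supplemental Material) gives

| $s$ | 4 | 6 | 10 | 11.1 | 20 |
|---|---|---|---|---|---|
| $A$ | 3.3(2) | 2.0(1) | 0.13(9) | −0.37(9) | −4.5(1) |

and places the zero at $s_*=10.3(3)$.

Weak repulsion thus raises the critical number for $s<s_*$ and lowers it for $s>s_*$. For $\tilde g=0.05$ we find $N_c/N_c^0\approx1.3$, $1.0$ and $0.7$ at $s=4$, $10$ and $20$. Near $s_*$, a measured critical number can agree closely with Einstein's value even though the transition is of BKT type.

The same calculation connects the trapped gas to the uniform one. Let $\alpha\to0$ and $\tilde g\to0$ with $\alpha D_c$ fixed. The small-$x$ form of $F$ gives $A=-\xi^{-\alpha}/\alpha+O(\alpha)$, while $\Gamma(1+\alpha)\zeta(1+\alpha)\simeq1/\alpha$. Since $1/\alpha=O(\ell)$, the other interaction terms in Eq. (9) contribute only $O(\tilde g\ell^p)$. Therefore

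$$
N_c/N_c^0\;\to\;1-e^{-2D_c/s}. \tag{12}
$$

This gives the uniform-gas result $N_c=\mathcal AD_c/\lambda^2$ for $s\gg D_c$, and the BEC result for $s\ll D_c$.

We next turn to the harmonic trap. At $\alpha=1$ the two correction terms in Eq. (11) have cancelling poles, and the finite part can be found exactly. The density and $\langle|\psi|^4\rangle$ are both derivatives of the pressure, so they obey the Maxwell relation (the classical-field form of the adiabatic relation for the contact [13])

$$
\left.\frac{\partial D}{\partial\tilde g}\right|_{\tilde\mu}=-\frac1{4\pi}\left.\frac{\partial(2D^2-q)}{\partial\tilde\mu}\right|_{\tilde g}.
$$

We substitute Eq. (5), using $\tilde g\,\partial_{\tilde g}\ell=-1$ and $\tilde g\,\partial_{\tilde g}X=(1-\ell)/\pi-X$. The terms containing $\ell$ cancel, leaving $q'/(4\pi)=-1+(1+\theta')(1+\pi\theta)$. Equivalently,

$$
\theta=\frac{d}{dX}\left[\frac{q}{4\pi^2}-\frac{\theta}{\pi}-\frac{\theta^2}{2}\right]. \tag{13}
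$$

The table in Ref. [3] provides a check. Between $X=-4.0056$ and $-0.0056$, Simpson's rule gives $\int\theta\,dX=5.305$, while the bracket changes by $5.309$.

Equation (13) lets us integrate $F$. With $w=\ln(\xi_\mu x)$, and with $\theta$ and $q$ evaluated at $-x$,

$$
\int_0^xF\,dx'=x(w-1)+\frac\pi2(\theta^2-x^2)+\theta-\frac{q}{4\pi}+\frac{K}{2\pi},
$$

where

$$
K=2\pi^2C_*-\Theta^2-2\Theta=7.7(5). \tag{14}
$$

For large $x$, Eq. (6) gives $\theta=x-w/\pi+w/(\pi^2x)+O(w^2/x^2)$, so this integral equals $(w^2+K)/(2\pi)+o(1)$. The other two integrals are elementary:

$$
\int_\epsilon^\infty\Phi\,du=\frac{\tilde g}{2\pi}\left\{\ell^2-[\ell-b(\epsilon)]^2\right\},
$$

$$
\int_\epsilon^U\tau(u/\tilde g)\,du=\frac{\tilde g}{2\pi}\left[(\ell+\ln U)^2-(\ell+\ln\epsilon)^2\right].
$$

In the combination $\Phi+F-\tau$, the cutoffs drop out as $\epsilon\to0$ and $U\to\infty$, and

$$
\boxed{\;\frac{N_c}{N_c^0}=1+\frac{3\tilde g}{\pi^3}\left[\ln^2\frac{\xi_\mu}{\tilde g}+K\right]+O(\tilde g^2\ell^p)\qquad(s=2).\;} \tag{15}
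$$

The first-order shift is therefore fixed by three constants measured at the critical point, with no interpolation of the equation of state.

Completing the square puts Eq. (3) in the same form, with $13.15$ in place of $\xi_\mu$ and $5.85$ in place of $K$. Its logarithms are thus accurate, but its constant is too small by about a quarter. The difference in $N_c/N_c^0$ is $0.05$ at $\tilde g=0.3$. This is below the systematic uncertainty of Ref. [5], and second-order terms may be as large at that coupling, so the existing data cannot distinguish the two formulas.

The closed form extends to a quasi-2d gas. Let the axial levels have wavefunctions $\varphi_j$ and excitation energies $\epsilon_jT$. Define $b_j=b(\epsilon_j)$, $c_{ij}=\int\varphi_i^2\varphi_j^2/\int\varphi_0^4$, and $S=\sum_{j\ge1}c_{0j}b_j$. For radial trap frequency $\omega_r$ and fixed $\epsilon_j$, we find (Supplemental Material)

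$$
\frac{N_c\,\omega_r^2}{T^2}=\sum_{j\ge0}\mathrm{Li}_2(e^{-\epsilon_j})+\frac{\tilde g}{2\pi}\Big[\ell^2+K+2(\ell+S)\sum_{j\ge1}b_j-\sum_{i,j\ge1}c_{ij}b_ib_j\Big]+O(\tilde g^2\ell^p). \tag{16}
$$

This predicts the total atom number directly, with no need to subtract the excited axial populations from the data.

Finally, we compare the superfluid number $N_s$ of the strictly 2d gas with Einstein's law, $N_s=N-N_c^0$. Let $v$ be the excess of the central $\tilde\mu$ over $\tilde\mu_c$. Just above threshold, the superfluid core has area $\mathcal Av^\alpha$ and superfluid phase-space density $4$ [14], while $N-N_c\propto v$. Hence

$$
N_s\propto(N-N_c)^{2/s}.
$$

Only the harmonic trap gives the linear onset of the ideal gas, and even there the initial slope is $4/D_c$ rather than $1$.

Einstein's law is nevertheless recovered at any fixed $N/N_c^0>1$. As $\tilde g\to0$ (Supplemental Material),

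$$
\frac{\lambda^2}{\mathcal A}(N-N_c^0-N_s)\simeq\begin{cases}(1-\ln2-\pi\cot\pi\alpha)\,v^\alpha,&s>2,\\ (2-\ln 2v)\,v,&s=2,\\ \Gamma(1+\alpha)\zeta(\alpha)\,v,&s<2,\end{cases} \tag{17}
$$

where $v^{1+\alpha}\simeq(1+\alpha)\,\tilde g\lambda^2(N-N_c^0)/(2\pi\mathcal A)$. The deviation is therefore $O(\tilde g^{\min(s,2)/(s+2)})$, with an extra logarithm at $s=2$.

In conclusion, the BKT transition converges onto BEC in every power-law trap, both in its critical number and in its superfluid number, and we have determined the rates and amplitudes. In steep traps the shift of $N_c$ is a direct measure of critical fluctuations. Repeating the experiment of Ref. [5] with a tuneable trap exponent would test the $\tilde g^{2/s}$ law and its change of sign.

## Supplemental Material

**Critical density profile.** Let $\Delta=\tilde gD/\pi-\tilde\mu$ be the Hartree-Fock gap in units of $T$. At $\tilde\mu=\tilde\mu_c-u$,

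$$
\Delta=u+\frac{\tilde g}{\pi}(D-\ell)+O(\tilde g^2\ell^p).
$$

For $u\geq1$, ordinary perturbation theory applies, and $D=b(\Delta)$ up to second-order terms. Expanding about $\Delta=u$ gives $D=b+\Phi$ with the stated error.

For $u\le1$ we separate the zero Matsubara component, which is the classical field, from the other components. The latter have frequencies of at least $2\pi T$ and can be integrated out perturbatively even at the transition, as in the 3d calculation of Arnold and Tomášik [15]. To first order they form an ideal gas in the mean field, with phase-space density

$$
\rho(\Delta)=b(\Delta)+\ln\Delta=\Delta/2+O(\Delta^2).
$$

The subtraction of the classical part, $-\ln\Delta$, is the convention that defines $\xi$ and $\xi_\mu$ in Ref. [2]. These modes lower the $\tilde\mu$ seen by the classical field by $\tilde g\rho/\pi$. Thus

$$
D=D_{\rm cl}\big(u+\tilde g\rho(\Delta)/\pi\big)+\rho(\Delta)+E,\qquad D_{\rm cl}(u)=-\ln u+F(u/\tilde g). \tag{S1}
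$$

The error $E$ comes from higher orders of the matching. These change $\tilde\mu$, $\tilde g$ and the field normalization by $O(\tilde g^2\Lambda^p)$. They also generate local operators with more fields or gradients, whose coefficients are $O(\tilde g^2)$ or smaller. In 2d, the expectation values of such operators are bounded by powers of $\Lambda$ in thermal units.

Their effect on $D$ involves one derivative with respect to $\tilde\mu$, which costs a factor of at most order $1/(u+\tilde g)$. There is no further enhancement at $u=0$, because the BKT singularity is essential. Hence $E=O(\eta)$, where $\eta=\tilde g^2\Lambda^p/(u+\tilde g)$.

The limiting forms of $F$ show that $F$ and $xF'$ are $O[\tilde g\Lambda/(u+\tilde g)]$, and that the $k$th derivative of $D_{\rm cl}$ is $O[(u+\tilde g)^{-k}]$. Also, $\rho(\Delta)=O(u+\tilde g\Lambda)$. Expanding the two terms of Eq. (S1) gives

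$$
\rho(\Delta)=\rho(u)+\frac{\tilde g}{\pi}\rho'(u)[b(u)-\ell]+O(\eta),
$$

$$
D_{\rm cl}(u+\tilde g\rho/\pi)=D_{\rm cl}(u)-\frac{\tilde g}{\pi}\frac{\rho(u)}{u}+O(\eta).
$$

The zeroth-order terms sum to $b+F$. Since $\rho'=1/u-1/(e^u-1)$, the first-order terms sum to

$$
\frac{\tilde g}{\pi}\left[\frac{\ell-b}{e^u-1}-\frac{\ell+\ln u}{u}\right]=\Phi(u)-\tau(u/\tilde g).
$$

This is Eq. (9).

**Amplitude in steep traps.** Write $F=\ln(\xi x)-y$, where $y=\pi[x-\theta(-x)+\theta(0)]$ is the drop in $D$ from its critical value. Table I of Ref. [3], with $\theta(0)=1.068$, gives

| $x$ | 0.256 | 0.506 | 0.756 | 1.006 | 1.506 | 2.006 | 3.006 | 4.006 |
|---|---|---|---|---|---|---|---|---|
| $y$ | 2.179 | 3.555 | 4.366 | 4.900 | 5.600 | 6.052 | 6.639 | 7.029 |

Below the first entry, the tabulated points follow $y\simeq8.5x$. So $F$ increases through zero at $x_0\approx0.003$. It is positive at all tabulated points beyond $x_0$, and in the perturbative tail.

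We integrate by parts up to the last point $(x_1,y_1)$ and use $F\simeq\tau$ beyond it:

$$
A\simeq x_1^\alpha\left[F(x_1)-\frac1\alpha\right]+\int_0^{y_1}x^\alpha\,dy+\frac{\alpha x_1^{\alpha-1}}{\pi}\left[\frac{\ln(\xi_\mu x_1)}{1-\alpha}+\frac1{(1-\alpha)^2}\right].
$$

For the middle term we take $x\propto y$ on the first interval and use the trapezoidal rule on the rest. At $\alpha=0.2$ the three terms are $-6.205$, $6.202$ and $0.137$. At $\alpha=0.18$ they are $-6.748$, $6.261$ and $0.116$.

The main uncertainty is a small inconsistency in the published data. The table gives $F(x_1)=0.30$, whereas Eq. (6) gives about $0.35$. Our error bars allow for an offset of $0.06$ in $F$ over the tabulated range. Similarly, using the table of Ref. [3] instead of the constants of Ref. [2] would change $K$ from $7.7$ to $8.3$.

**Excited axial levels.** These levels are gapped, so they can be integrated out together with the nonzero Matsubara modes, with errors of the same order $\eta$. At first order, level $j$ is shifted by $(\tilde g/\pi)\sum_ic_{ij}D_i$, where $D_i$ is the phase-space density in level $i$. Thus $\tilde\mu_c=\tilde g(\ell+S)/\pi$, and $\Phi$ is replaced by

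$$
\Phi_{\rm tot}(u)=-\frac{\tilde g}{\pi}\sum_{j\ge0}b'(u+\epsilon_j)\Big[\ell+S-\sum_{i\ge0}c_{ij}\,b(u+\epsilon_i)\Big].
$$

The difference $\Phi_{\rm tot}-\Phi$ is at most logarithmic as $u\to0$, so the term $F-\tau$ is unchanged.

For $\alpha=1$ we integrate this difference over $u$. The terms coupling level $0$ to level $i\geq1$ form the derivative of $c_{0i}\,b(u)[b(u+\epsilon_i)-b_i]$, which vanishes at both ends. The remaining terms give

$$
\frac{\tilde g}{\pi}\Big[(\ell+S)\sum_{j\ge1}b_j-\frac12\sum_{i,j\ge1}c_{ij}b_ib_j\Big],
$$

where we used $c_{ij}=c_{ji}$. Adding the ideal-gas populations and Eq. (15) gives Eq. (16).

**Superfluid number.** For $X\gg1$, Ref. [3] gives the superfluid phase-space density $D_s=2\pi\theta-1$, with $\theta=X+\pi^{-1}\ln(2\xi_\mu\theta)$. Let $z=v-u$ be the local value of $\tilde\mu-\tilde\mu_c$. For $\tilde g\ll z\ll1$ we then have $D_s\simeq2\pi z/\tilde g$, and Eq. (5) gives the normal part $D_n=D-D_s\simeq1-\ln2z$. For $-z\gg\tilde g$ we have $D_n\simeq b(-z)$.

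Integrating $D_s$ gives $N_s\lambda^2/\mathcal A\simeq2\pi v^{1+\alpha}/[(1+\alpha)\tilde g]$. At fixed $N_s/N_c^0$, this implies $\tilde g\ell^p\ll v\ll1$. The layer $|z|\lesssim\tilde g$ and the first-order mean-field terms are therefore negligible.

The left side of Eq. (17) equals $\int_0^\infty[D_n-b(u)]\,d(u^\alpha)$, and there are three cases.

- For $\alpha<1$ the integral is dominated by $u\sim v$. There the integrand is $\ln(u/|v-u|)$, plus $1-\ln2$ when $u<v$. We then use $\int_0^\infty\ln|1-1/t|\,d(t^\alpha)=\pi\cot\pi\alpha$.
- For $\alpha=1$ the region $u>v$ contributes exactly the ideal-gas number at this order, leaving $\int_0^v(1-\ln2z)\,dz$.
- For $\alpha>1$ the integral is dominated by $u\sim1$, where the integrand is $v/(e^u-1)$.

These give the three lines of Eq. (17). Each is small compared with $N_s\lambda^2/\mathcal A$, so we may set $N_s\simeq N-N_c^0$ in the expression for $v$.
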